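\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title[At most 64 lines on a K3 quartic surface]{A short proof of the bound of 64 lines on~a~K3~quartic~surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Veniani's theorem that, outside characteristics 2 and 3, a quartic surface with at worst rational double points contains at most 64 lines. A trace inequality produces a line meeting many others, an explicit rational function controls the lines of the second kind, and a parity count concludes. The proof is the same in every admissible characteristic and can be checked by hand.
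\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We give a new proof of the following theorem of Veniani \cite{veniani}.

\begin{theorem} \label{thm:main}
Let $k$ be an algebraically closed field whose characteristic is neither $2$ nor $3$. A quartic surface $X\subset\PP^3_k$ whose singularities, if any, are isolated rational double points contains at most $64$ lines.
\end{theorem}

For smooth complex quartics the statement goes back to Segre \cite{segre}, and Schur's quartic shows that it is sharp. Segre's argument relied on the assertion that no line meets more than 18 others. Rams and Schütt \cite{64lines} found a family $\mathcal Z$ containing counterexamples, and gave the first complete proof for smooth quartics. Over $\CC$, lattice theory and computer calculations have since led to finer results: see Degtyarev--Itenberg--Sertöz \cite{DIS} for smooth surfaces and Degtyarev--Rams \cite{DR} for singular ones. The theorem is false in characteristic 3 \cite{char3} and in characteristic 2 \cite{char2}.

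To our knowledge, Veniani's is the only earlier proof in the generality of Theorem~\ref{thm:main}. We keep its starting point, the pencil of planes through a line, and replace its four laborious steps.
\begin{enumerate}[(1)]
\item Lines of the second kind are treated in \cite{64lines,veniani} through base change, torsion sections, isogenies and a case analysis of the singular fibers. Here we count the zeros of one rational function (Lemma~\ref{lem:second}).
\item The enumeration of the configurations of lines and singular points in a plane is replaced by one weighted count (Proposition~\ref{prop:plane}).
\item The computer-aided study of triangle-free surfaces is replaced by the Cauchy--Schwarz inequality (Proposition~\ref{prop:trace}).
\item The last step of \cite{veniani} needs twin lines, Nikulin's theory of lattice embeddings, lifting to characteristic zero and a separate argument for supersingular surfaces. We use none of these. We show instead that a counterexample would yield an $11$-regular graph with $45$ vertices.
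\end{enumerate}
As in \cite{veniani}, the flecnodal divisor is not needed.

Several ingredients are borrowed, although we prove them here. Section~\ref{sec:setup} follows \cite{veniani}, and so does the extension of Segre's Hessian argument to singular surfaces (Lemma~\ref{lem:first}). Lemma~\ref{lem:second} develops Segre's idea of writing the equation of $X$ as that of a ruled quartic plus a product of four planes. This is not always possible \cite{onquartics}, but it becomes so if poles are allowed. The family $\mathcal Z$ and its automorphism of order 3 are due to Rams and Schütt. Bounding the number of lines by means of their Gram matrix, as for spherical codes \cite{DGS}, is an idea of Elkies (\cite{elkies}; see also \cite[Section 3]{char3}). Finally, the use of the auxiliary line $m$ in Claim~\ref{claim:one} is adapted from the last step of \cite{veniani}.

Section~\ref{sec:setup} fixes the notation and lists the standard facts that we quote. Section~\ref{sec:valency} bounds the number of lines meeting a given line, and Section~\ref{sec:high} deals with the case in which this number exceeds 18. Section~\ref{sec:low} disposes of the surfaces on which it is always small. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

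\section{Setup} \label{sec:setup}

From now on $X$ is a surface as in Theorem~\ref{thm:main}. It is irreducible and normal. A \emph{line} is a line lying on $X$, and the words \emph{smooth point} and \emph{singular point} refer to $X$. Let $\varphi\colon Z\to X$ be the minimal desingularization, $h$ the pullback of the hyperplane class, and $\hat l$ the strict transform of a line $l$. We quote the following facts.
\begin{enumerate}[(F1)]
\item The map $\varphi$ factors through the blow-up of each singular point \cite[Theorem 4.1]{lipman}. The surface $Z$ is a K3 surface, so $\NS(Z)$ has rank at most 22 \cite[Chapter 1]{huybrechts}.
\item A nonzero nef class of square $0$ on $Z$ is base-point-free, and is a multiple of the class of a smooth elliptic curve \cite[Chapter 2, Proposition 3.10]{huybrechts}.
\item The Euler numbers of the singular fibers of an elliptic fibration on $Z$ are positive and add up to at most 24. A fiber with $n\geq 2$ components has Euler number at least $n$, and a non-reduced fiber has Euler number at least 6 (\cite[Chapter 11]{huybrechts}, \cite[Chapter 5]{CD}).
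\end{enumerate}

We have $h^2=4$, $h\cdot\hat l=1$ and $\hat l^2=-2$. For distinct lines, $\hat l\cdot\hat m=1$ if $l$ and $m$ meet at a smooth point. Otherwise $\hat l\cdot \hat m=0$, because blowing up a point separates the lines through it.

\begin{definition}
The \emph{valency} $v(l)$ is the number of other lines meeting $l$ at a smooth point. A plane is \emph{split} if it cuts $X$ in four distinct lines. We write $p(l)$ for the number of split planes containing $l$, and $q(l)$ for the number of other lines that meet $l$ and lie in none of these planes.
\end{definition}

A singular point in a split plane is singular on the plane section, so it lies on at least two of the four lines. If two of the four lines meet at a smooth point, then the plane is tangent to $X$ there and contains every line through that point.

\begin{lemma} \label{lem:eight}
At most $8$ lines pass through a singular point.
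\end{lemma}
\begin{proof}
Put the point at $[0:0:0:1]$, so that $X$ has equation $z^2f_2+zf_3+f_4=0$, where $f_i$ is a ternary form of degree $i$ and $f_2\neq0$. The lines through the point correspond to the common zeros of $f_2,f_3,f_4$ in $\PP^2$. Since $X$ is irreducible, these forms have no common factor. Hence $f_2$ is coprime to $f_4+\lambda f_3$ for a general linear form $\lambda$, and Bézout's theorem applies.
\end{proof}

Given a line $l$, choose coordinates $[x_0:x_1:y_0:y_1]$ in which $l$ is $x_0=x_1=0$, and write
\[
X\colon\ A+B+C+D=0,
\]
where $A,B,C,D$ have bidegrees $(1,3),(2,2),(3,1),(4,0)$ in $x=(x_0,x_1)$ and $y=(y_0,y_1)$. A subscript $x$ means that $x\neq0$ has been fixed; where scaling is irrelevant, we view $x$ as a point of $\PP^1$. The planes containing $l$ are $\Pi_x=\{[sx_0:sx_1:y_0:y_1]\}$. Such a plane cuts $X$ in $l=\{s=0\}$ and the \emph{residual cubic}
\[
E_x=A_x(y)+sB_x(y)+s^2C_x(y)+s^3D_x .
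\]

Write $A=x_0\alpha(y)+x_1\beta(y)$. The singular points on $l$ are the common zeros of $\alpha$ and $\beta$; in particular $A\ne0$. Put $g=\gcd(\alpha,\beta)$ and $A=gA'$.

\begin{definition}
The \emph{degree} of $l$ is $d=3-\deg g$, the degree of $A'$ in $y$.
\end{definition}

Thus $d=3$ if and only if $l$ has no singular point, and a line of degree 2 has exactly one. If $d\geq1$, then $\alpha$ and $\beta$ are linearly independent, so $A_x\neq0$ for all $x$.

Let $v_x$ be the number of lines in $\Pi_x$ that are counted by $v(l)$, so that $v(l)=\sum_{x\in\PP^1}v_x$. The product of their equations divides $E_x$. Its restriction to $l$ is coprime to $g$, and hence divides $A'_x$. Therefore
\begin{equation} \label{eq:vx}
v_x\leq d\qquad\text{whenever } A_x\neq 0 .
\end{equation}

\begin{lemma} \label{lem:euler}
If $l$ has positive degree, then $3\,p(l)+2\,q(l)\leq24$.
\end{lemma}
\begin{proof}
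Since $X$ is normal, the sections of $h$ are the linear forms, so $h^0(h-\hat l)=2$. The moving part $M$ of $|h-\hat l|$ is nef, and Riemann--Roch gives $2=h^0(M)\geq2+M^2/2$. Hence $M^2=0$. By (F2) and $h^0(M)=2$, the pencil $|M|$ is an elliptic fibration. Its fibers push forward to the cubics $E_x$, none of which contains $l$.

If $E_x$ contains a line, the fiber contains a $(-2)$-curve and is reducible. If $E_x$ contains exactly two distinct lines, the fiber is non-reduced. If $E_x$ contains three, the fiber has at least three components. Its Euler number is then at least $2$, $6$ and $3$ respectively, and the lemma follows from (F3).
\end{proof}

\begin{corollary} \label{cor:euler}
If $d\leq1$, then $v(l)\leq12$. If $d=3$, then $3\,p(l)\geq2\,v(l)-24$.
\end{corollary}
\begin{proof}
If $d=0$, then by \eqref{eq:vx} only the unique plane with $A_x=0$ contributes, so $v(l)\leq2$. If $d=1$, then $v(l)\leq p(l)+q(l)$. If $d=3$, then $v(l)=3\,p(l)+q(l)$. In these two cases apply Lemma~\ref{lem:euler}.
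\end{proof}

\section{Valency of a line} \label{sec:valency}

Let $l$ be a line of degree $d\geq2$. Let $H_x$ be the restriction to $l$ of the Hessian determinant of $E_x$ in the variables $s,y_0,y_1$. With $\partial_i=\partial/\partial y_i$ and $K=\det(\partial_i\partial_jA)$, we have
\begin{equation} \label{eq:hessian}
H=2\,CK-(\partial_0B)^2\,\partial_1^2A+2\,\partial_0B\,\partial_1B\,\partial_0\partial_1A-(\partial_1B)^2\,\partial_0^2A .
\end{equation}
This form has bidegree $(5,3)$. The resultant $R(x)=\Res_y(A',H)$ is therefore a binary form of degree $5d+3$.

A linear factor of a ternary cubic divides its Hessian. Indeed, if the factor is a coordinate, it divides all second derivatives with respect to the other two coordinates.

\begin{definition}
The line $l$ is \emph{of the first kind} if $R\neq0$, and \emph{of the second kind} if $R=0$.
\end{definition}

\begin{lemma} \label{lem:first}
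Let $l$ be of the first kind, and put $c_x=\deg\gcd(A'_x,H_x)$. Then $v_x\leq c_x$ for all $x$, and
\[
v(l)\leq\sum_{x\in\PP^1}c_x\leq5d+3 .
\]
\end{lemma}
\begin{proof}
The product of the equations of the lines counted by $v_x$ divides $E_x$ and its Hessian. Its restriction to $l$ thus divides both $A'_x$ and $H_x$, which gives $v_x\leq c_x$. The Sylvester matrix of $A'_x$ and $H_x$ has corank at least $c_x$, so $R$ vanishes at $x$ to order at least $c_x$.
\end{proof}

To treat lines of the second kind, we use the function
\[
\delta=D+\frac{\Res_y(A,B)}{\Disc_y(A)} .
\]
The denominator is not zero. Indeed, the map $[\alpha:\beta]\colon l\to\PP^1$ has degree 2 or 3 and is therefore separable, while $\deg g\leq1$; so $A_x$ has three distinct roots for general $x$. The numerator and the denominator have degrees 8 and 4 in $x$. Hence $\delta$ is a homogeneous rational function of degree 4. It does not change under linear substitutions in $y$.

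We call $x$ \emph{totally ramified} if $A_x$ is the cube of a linear form.

\begin{lemma} \label{lem:second}
Let $l$ be of the second kind. Then $\delta\neq0$, and the following hold.
\begin{enumerate}[(a)]
\item For every $x$, the form $H_x$ is a scalar multiple of $A_x$.
\item If $x$ is not totally ramified, then $\delta$ is regular at $x$. If moreover $E_x$ contains a line, then $\delta(x)=0$.
\item If $x$ is totally ramified, then $B_x$ vanishes at the root of $A_x$, and $\delta$ has at worst a pole of order $4-d$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take general coordinates $y$ on $l$. For general $x$, write $A_x=a\prod_{i=1}^3(y_0-\eta_iy_1)$ and put
\[
u_i=\frac{B_x}{\partial_0A_x}(\eta_i,1),\qquad \lambda_i=y_0-\eta_iy_1+u_is .
\]
The $\lambda_i$ are the tangents to $E_x$ at its three points on $l$. By Lagrange interpolation, the coefficient of $s$ in $a\lambda_1\lambda_2\lambda_3$ is $B_x$. Moreover,
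\[
\Res(A_x,B_x)=a^2\prod_i B_x(\eta_i,1),\qquad \Disc(A_x)=-a\prod_i\partial_0A_x(\eta_i,1),
\]
so $\delta(x)=D_x-au_1u_2u_3$. Hence there is a linear form $\mu(y)$ with
\[
E_x=a\lambda_1\lambda_2\lambda_3+s^2\mu(y)+s^3\delta(x).
\]

The Hessian of $\lambda_1\lambda_2\lambda_3$ is a scalar multiple of $\lambda_1\lambda_2\lambda_3$. By \eqref{eq:hessian}, it follows that $H_x=cA_x+2\mu K_x$ for some $c\in k$. Now $A'$ is irreducible, being linear in $x$ with coprime coefficients, so $R=0$ implies that $A'$ divides $H$. Also, $K_x$ is coprime to $A_x$, since in suitable coordinates $A_x=y_0^3+y_1^3$ and $K_x=36\,y_0y_1$. Thus $A'_x$ divides $\mu$. As $d\geq2$, we get $\mu=0$, that is,
\begin{equation} \label{eq:decomposition}
E_x=a\lambda_1\lambda_2\lambda_3+s^3\delta(x)\qquad\text{for general }x .
\end{equation}
This proves (a) for general $x$, and hence for all $x$, because $A_x$ never vanishes. By Lemma~\ref{lem:euler} the general $E_x$ contains no line, so $\delta\neq0$.

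(b) Evaluating \eqref{eq:decomposition} at $(s,y_0,y_1)=(1,\eta_i-u_i,1)$ gives the identity
\[
\delta(x)=E_x\Bigl(1,\ \eta-\frac{B_x}{\partial_0A_x}(\eta,1),\ 1\Bigr)
\]
of rational functions on the locus $\{(x,\eta):A_x(\eta,1)=0\}$. If $x$ is not totally ramified, then $A_x$ has a simple root $\eta$, and the right-hand side is regular at $(x,\eta)$. So $\delta$ has no pole at $x$.

Products of three linear forms make up a closed set, so $E_x-s^3\delta(x)$ is such a product for this $x$ too. Suppose that $E_x$ contains a line $m$ and that $\delta(x)\neq0$. The product restricts to $-s^3\delta(x)$ on $m$, so all three factors vanish at the point $m\cap l$. Then $A_x$ is a cube, a contradiction.

(c) Choose coordinates so that $x=(1,0)$ and $A_x=y_0^3$. Then \eqref{eq:hessian} reads $H_x=-6\,y_0(\partial_1B_x)^2$. By (a), $y_0$ divides $\partial_1B_x$, and hence $B_x(0,1)=0$. In particular $\Res_y(A,B)$ vanishes at $x$.

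Write $A_{(1,t)}=y_0^3+t\beta=\sum a_iy_0^{3-i}y_1^i$. Its discriminant is
\[
a_1^2a_2^2-4a_0a_2^3-4a_1^3a_3-27a_0^2a_3^2+18a_0a_1a_2a_3 .
\]
At $t=0$ we have $a_0=1$ and $a_1=a_2=a_3=0$. If $d=3$, then $a_3$ vanishes to order exactly 1, so the discriminant vanishes to order 2. If $d=2$, then $a_3$ is identically zero and $a_2$ vanishes to order exactly 1, so the discriminant vanishes to order 3. The pole of $\delta$ thus has order at most 1 or 2, respectively.
\end{proof}

\begin{proposition} \label{prop:valency}
A line of degree at most $2$ has valency at most $13$. A line of valency at least $19$ has degree $3$, is of the second kind, and has at least two totally ramified points $x\in\PP^1$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:euler} and Lemma~\ref{lem:first}, only lines of the second kind with $d\geq2$ need to be considered. Counted with multiplicity, $\delta$ has four more zeros than poles on $\PP^1$.

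If $d=2$, then $A_x$ is a cube only when it is proportional to $g^3$. This happens for at most one $x$, and then $v_x=0$. By Lemma~\ref{lem:second}, $\delta$ has at most 6 zeros, and $v_x=0$ away from them. So $v(l)\leq12$ by \eqref{eq:vx}.

If $d=3$ and at most one point is totally ramified, then $\delta$ has at most 5 zeros. So $v_x\neq0$ for at most 6 points $x$, and $v(l)\leq18$.
\end{proof}

\section{Lines of high valency} \label{sec:high}

\begin{definition}
A line is \emph{special} if its valency is at least 19.
\end{definition}

We first show that a surface with a special line belongs to the family $\mathcal Z$ of Rams and Schütt.

\begin{lemma} \label{lem:normalform}
If $l$ is special, there are coordinates in which $l$ is $x_0=x_1=0$ and
\begin{equation} \label{eq:Z}
X\colon\ x_0y_0^3+x_1y_1^3-3\,q_2(x)\,y_0y_1+q_4(x)=0,
\end{equation}
where $q_i$ is a form of degree $i$.
\end{lemma}
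\begin{proof}
By Proposition~\ref{prop:valency} we may assume that $A=x_0y_0^3+x_1y_1^3$. Write $B=b_0y_0^2+by_0y_1+b_1y_1^2$. By Lemma~\ref{lem:second}(c), $x_i$ divides $b_i$. After replacing $y_i$ by $y_i-b_i/(3x_i)$, we have $B=by_0y_1$, and \eqref{eq:hessian} becomes
\[
H=72\,x_0x_1y_0y_1\,C-6\,b^2A .
\]
Lemma~\ref{lem:second}(a) now forces $C=0$.
\end{proof}

Let $\zeta$ be a primitive cube root of unity. The surface \eqref{eq:Z} has the automorphism
\[
\sigma\colon[x_0:x_1:y_0:y_1]\mapsto[x_0:x_1:\zeta y_0:\zeta^2y_1],
\]
which preserves $l$ and every plane containing $l$.

\begin{proposition} \label{prop:special}
Let $l$ be a special line.
\begin{enumerate}[(a)]
\item We have $p(l)=6$ and $q(l)\in\{1,2\}$; in particular $v(l)\leq20$. In each split plane containing $l$, the other three lines are permuted cyclically by $\sigma$.
\item If a line $m\neq l$ meets $l$ and lies in none of these six planes, then $v(m)\leq17$.
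\end{enumerate}
\end{proposition}
\begin{proof}
(a) In the coordinates \eqref{eq:Z} we have $\delta=q_4-q_2^3/(x_0x_1)$. Hence $f=x_0x_1q_4-q_2^3$ is a nonzero form of degree 6.

Suppose that $x_0x_1\neq0$ and that $E_x$ contains a line. Then $f(x)=0$ by Lemma~\ref{lem:second}(b). Since $\sigma$ permutes the three roots of $A_x$ cyclically, $E_x$ consists of three distinct lines forming one orbit.

Next let $x=(1,0)$; the point $(0,1)$ is symmetric. Here
\[
E_x=y_0^3-3a\,sy_0y_1+b\,s^3,\qquad a=q_2(1,0),\quad b=q_4(1,0).
\]
A line in $E_x$ must meet $l$ at $y_0=0$, so it has the form $y_0=cs$, with $ac=0$ and $c^3=-b$. If $a=0\neq b$, there are three such lines, they form one orbit, and $f(x)=0$. Otherwise there is at most one, namely $y_0=0$ when $b=0$.

So every split plane containing $l$ corresponds to a root of $f$, whence $p(l)\leq6$, and $q(l)\leq2$. Since $3\,p(l)+q(l)\geq19$, assertion (a) follows.

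(b) By the above, we may assume that $m$ is the line $x_1=y_0=0$ and that $b=0$. All six roots of $f$ give split planes, so $f(1,0)\neq0$, that is, $a\neq0$. By Proposition~\ref{prop:valency} we may also assume that $m$ has degree 3.

We apply Section~\ref{sec:valency} to $m$. Its residual cubic in the plane $x_1=0$ is $x_0(y_0^2-3a\,x_0y_1)$, with Hessian $-72\,a^2x_0^3$. On $m$ these two cubics restrict to nonzero multiples of $x_0^2y_1$ and $x_0^3$. They are not proportional, so $m$ is of the first kind by Lemma~\ref{lem:second}(a). Their greatest common divisor has degree 2, whereas the plane contributes only the line $l$ to $v(m)$. Lemma~\ref{lem:first} therefore gives $v(m)\leq18-1$.
\end{proof}

\begin{proposition} \label{prop:plane}
Suppose that $X$ contains more than $64$ lines, and let $\Pi$ be a split plane containing a line of degree $3$. Then all four lines in $\Pi$ have degree $3$ and valency at least $18$, and at least one of them is special. Moreover, the number of lines on $X$ is finite.
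\end{proposition}
\begin{proof}
For a line $n\subset\Pi$, let $w(n)$ be the number of lines outside $\Pi$ that meet $n$, where those meeting $n$ at a singular point are counted with weight $1/2$. Every line meets $\Pi$, and every singular point in $\Pi$ lies on at least two of its four lines. Hence the number $N$ of lines on $X$ satisfies
\begin{equation} \label{eq:weights}
N\leq4+\sum_{n\subset\Pi}w(n).
\end{equation}

The given line of degree 3 meets the other three at smooth points, so they have positive degree by \eqref{eq:vx}. We estimate $w(n)$ according to the degree of $n$.
\begin{itemize}
\item \emph{Degree $1$.} By \eqref{eq:vx}, each split plane containing $n$, other than $\Pi$, contributes at most $1+\frac12+\frac12$. Lemma~\ref{lem:euler} gives
\[
w(n)\leq2\,(p(n)-1)+q(n)\leq\tfrac23\cdot24-2=14 .
\]
\item \emph{Degree $2$.} Suppose that $j$ of the other three lines in $\Pi$ pass through the singular point of $n$. Then $j\leq2$, and Proposition~\ref{prop:valency} and Lemma~\ref{lem:eight} give
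\[
w(n)\leq13-(3-j)+\tfrac12(7-j)\leq14+\tfrac12 .
\]
\item \emph{Degree $3$.} Here $w(n)=v(n)-3$. This is at most 17 if $n$ is special, and at most 15 otherwise.
\end{itemize}

In particular $N$ is finite. Since $N>4+4\cdot15$, one of the four lines is special. The other three are permuted cyclically by its automorphism $\sigma$, so they have the same weight $w$. Now \eqref{eq:weights} gives $65\leq4+17+3w$, so $w>14+\frac12$. These three lines therefore have degree 3 and valency $w+3\geq18$.
\end{proof}

\section{Quartic surfaces whose lines have low valency} \label{sec:low}

\begin{proposition} \label{prop:trace}
If every line on $X$ has valency at most $13$, then $X$ contains at most $64$ lines.
\end{proposition}
\begin{proof}
Let $l_1,\dots,l_N$ be distinct lines, and consider the real symmetric matrix $G$ with entries
\[
G_{ij}=-\tfrac14\,(h-4\hat l_i)\cdot(h-4\hat l_j)=1-4\,\hat l_i\cdot\hat l_j .
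\]
The classes $h-4\hat l_i$ are orthogonal to $h$, so $G$ has rank at most 21 by (F1). Its diagonal entries are $9$. In each row at most 13 of the other entries are $-3$, and the rest are $1$. Hence
\[
\tr G=9N,\qquad \tr G^2\leq N\bigl(81+(N-1)+8\cdot13\bigr)=N(N+184).
\]
The Cauchy--Schwarz inequality for the nonzero eigenvalues gives $(\tr G)^2\leq21\tr G^2$. Thus $81N\leq21(N+184)$, that is, $N\leq 3864/60<65$.
\end{proof}

\section{Proof of main theorem} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are at least 65 lines on $X$. Call a line \emph{rich} if its valency is at least 14, and call a split plane \emph{rich} if it contains a rich line. Rich lines exist by Proposition~\ref{prop:trace}. Each of them has degree 3 by Proposition~\ref{prop:valency}, and lies in a split plane by Corollary~\ref{cor:euler}. Proposition~\ref{prop:plane} then shows that $X$ has finitely many lines, and yields the following.
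\begin{itemize}
\item All four lines of a rich plane are rich, and at least one is special.
\item A rich plane contains no singular point. Hence every line outside it meets exactly one of its four lines, and does so at a smooth point.
\item A rich line is either special or of valency exactly 18. In the latter case we call it \emph{ordinary}.
\end{itemize}

\begin{claim} \label{claim:one}
A rich plane contains one special line $l$ and three ordinary lines $l_1,l_2,l_3$, and $p(l_1)=p(l_2)=p(l_3)\in\{4,5\}$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $\Pi$ be the plane, $l$ a special line in it, and $l_1,l_2,l_3$ the other three lines. These are permuted cyclically by $\sigma$, so the numbers $p(l_i)$ have a common value $p$. Since $v(l_i)\geq18$, Corollary~\ref{cor:euler} gives $p\geq4$.

By Proposition~\ref{prop:special}, some line $m$ with $v(m)\leq17$ meets $l$. It is neither special nor ordinary. So $v(m)\leq13$, and $m$ lies in no rich plane. As $m$ meets $l$, it meets none of the $l_i$.

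Let $\Pi'\neq\Pi$ be a split plane containing some $l_i$. Then $m$ meets a line $n\neq l_i$ of $\Pi'$ at a smooth point. The line $n$ does not lie in $\Pi$, and it determines $\Pi'$: indeed $l_i$ is the only line of $\Pi$ meeting $n$, and $\Pi'$ is spanned by $l_i$ and $n$. There are $3(p-1)$ such planes. Counting $l$ as well, we get
\[
1+3(p-1)\leq v(m)\leq13 .
\]
Thus $p\leq5$. By Proposition~\ref{prop:special}(a), the $l_i$ are not special.
\end{proof}

By Proposition~\ref{prop:special}(b), a rich line that meets a special line spans a split plane with it. Together with Claim~\ref{claim:one}, this shows that a special line meets exactly 18 ordinary lines and no other special line, and that an ordinary line $n$ meets exactly $p(n)$ special lines.

\begin{claim} \label{claim:two}
There are exactly $45$ ordinary lines.
\end{claim}
\begin{proof}[Proof of the claim]
Let $S$ and $T$ be the numbers of special and of ordinary lines. Take a rich plane, with $l$, $l_i$ and $p$ as above. Every special line other than $l$ meets exactly one $l_i$, so
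\[
S=1+3(p-1)=3p-2 .
\]
Since every ordinary line lies in a rich plane, all ordinary lines have the same value $p=(S+2)/3$. Counting the incident pairs of a special and an ordinary line gives
\[
pT=18\,S=54\,p-36 .
\]
So $p$ divides 36, and Claim~\ref{claim:one} leaves only $p=4$. Hence $T=45$.
\end{proof}

Finally, let $l_1$ be any ordinary line. Choose a rich plane containing it, with special line $l$ and further ordinary lines $l_2,l_3$. Exactly $45-18=27$ ordinary lines are disjoint from $l$. Each of them meets exactly one $l_i$, so by the symmetry $\sigma$ exactly 9 of them meet $l_1$. Of the other ordinary lines meeting $l$, only $l_2$ and $l_3$ meet $l_1$.

Thus each of the 45 ordinary lines meets exactly 11 others. The number of pairs of intersecting ordinary lines is then $45\cdot11/2$, which is not an integer. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
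\bibitem{CD} F. R. Cossec, I. V. Dolgachev. \emph{Enriques surfaces I}. Progr. Math. \textbf{76}, Birkhäuser (1989).
\bibitem{DIS} A. Degtyarev, I. Itenberg, A. S. Sertöz. \emph{Lines on quartic surfaces}. Math. Ann. \textbf{368} (2017), 753--809.
\bibitem{DR} A. Degtyarev, S. Rams. \emph{Lines on K3-quartics via triangular sets}. arXiv:2301.04127.
\bibitem{DGS} P. Delsarte, J.-M. Goethals, J. J. Seidel. \emph{Spherical codes and designs}. Geom. Dedicata \textbf{6} (1977), 363--388.
\bibitem{elkies} N. D. Elkies. \emph{Upper bounds on the number of lines on a surface}. Lecture at the workshop New Trends in Arithmetic and Geometry of Algebraic Surfaces, Banff International Research Station, 15 March 2017.
\bibitem{huybrechts} D. Huybrechts. \emph{Lectures on K3 surfaces}. Cambridge Stud. Adv. Math. \textbf{158}, Cambridge University Press (2016).
\bibitem{lipman} J. Lipman. \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}. Publ. Math. IHÉS \textbf{36} (1969), 195--279.
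\bibitem{64lines} S. Rams, M. Schütt. \emph{64 lines on smooth quartic surfaces}. Math. Ann. \textbf{362} (2015), 679--698.
\bibitem{onquartics} S. Rams, M. Schütt. \emph{On quartics with lines of the second kind}. Adv. Geom. \textbf{14} (2014), 735--756.
\bibitem{char3} S. Rams, M. Schütt. \emph{112 lines on smooth quartic surfaces (characteristic 3)}. arXiv:1409.7485.
\bibitem{segre} B. Segre. \emph{The maximum number of lines lying on a quartic surface}. Quart. J. Math., Oxford Ser. \textbf{14} (1943), 86--96.
\bibitem{veniani} D. C. Veniani. \emph{The maximum number of lines lying on a K3 quartic surface}. arXiv:1502.04510. Our comparisons refer to the preprint of 2015.
\bibitem{char2} D. C. Veniani. \emph{Lines on K3 quartic surfaces in characteristic 2}. arXiv:1606.02135.
\end{thebibliography}

\end{document}
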